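\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,noline,noend]{algorithm2e}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\fgft}{\textsc{fgft}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Fair Online Bilateral Trade, One Trader at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
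In fair online bilateral trade, a platform names a price for each arriving seller--buyer pair, sees only who accepted it, and earns the smaller of the two utilities. Bachoc, Cesa-Bianchi, Cesari, and Colomboni determined the regret of this problem over $T$ rounds: $\Theta(\ln T)$ for constant valuations, $\Omega(T)$ for i.i.d.\ pairs, and $\widetilde\Theta(T^{2/3})$ for i.i.d.\ pairs with independent components. We give a short, self-contained proof of this characterization. For its central upper bound, we fit a distribution to each trader separately by taking a convex hull, and we post the best price for the fitted market. The analysis needs two piecewise linear identities and a bound on the maximum of a random walk. It gives regret at most $17\,T^{2/3}$, so it also removes the logarithmic gap that those authors left open. The lower bounds take one paragraph each.
\end{abstract}

\section{Introduction}

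A seller values a good at $S_t$, a buyer values it at $B_t$, and a platform that knows neither number must name a price $P_t$. The good changes hands if $S_t\le P_t\le B_t$. The platform is then told which of the two traders accepted, and a new pair arrives. Bachoc, Cesa-Bianchi, Cesari, and Colomboni \cite{BCCC} proposed to score each round by the utility of the worse-off trader, the \emph{fair gain from trade}. Their main result \cite[Theorems 1--5]{BCCC} gives the minimax regret for correlated, independent, and deterministic valuations.

The heart of that result is the $\widetilde O(T^{2/3})$ bound for independent valuations. Its proof writes the expected reward as a convolution and estimates it on a grid, by multiplying seller bits with buyer bits from other rounds. It then compares the resulting sums with the integral and controls all the grid prices by Hoeffding's inequality and a union bound. The last step costs a factor $\sqrt{\ln T}$, and \cite{BCCC} leaves this gap open.

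We never combine the bits of the two traders. When one valuation is fixed, the reward is a difference of two ramps $(x-\cdot)_+$ in the other, up to a constant. So it suffices to learn the expected ramps of each trader (\cref{l:ramp}). These form a convex curve, and the running sum of that trader's bits is a noisy copy of the curve. Taking the convex hull turns the copy into a probability distribution without increasing the error (\cref{l:hull}). The error is therefore the maximum of a single random walk. No convolution, union bound, tail estimate, or discretization of the optimal price is needed, and the regret is at most $17\,T^{2/3}$ (\cref{t:ub}).

The remaining parts of the characterization also have short proofs. Two couplings of the same two-point marginals force regret $T/16$ (\cref{t:linear}). One inequality between two tent functions gives both the $T^{2/3}/64$ lower bound for independent valuations (\cref{t:lb}) and the $\frac1{32}\log_2T$ lower bound for deterministic ones (\cref{t:detlb}). The first uses no result from partial monitoring. The second is a pigeonhole argument and covers randomized learners. We also treat full feedback, where a variance computation replaces the two-dimensional Dvoretzky--Kiefer--Wolfowitz inequality (\cref{t:fullub}). \Cref{t:ub} uses a new rule for choosing the final price, so for completeness \cref{s:appendix} reproves the bound of \cite{BCCC} for their own algorithm.

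From \cite{BCCC} we keep the exploration schedule, the hard instances in \cref{t:lb,t:detlb,t:fulllb}, the indistinguishability principle behind \cref{t:linear}, and the algorithms in \cref{t:detub,t:fullub}. The identities in \cref{l:ramp} are one-trader forms of their Convolution Lemma; what is new is their use as a stability estimate. Integrals of distribution functions were already estimated from acceptance bits in \cite{CCCFL}, for the ordinary gain from trade. Two recent papers \cite{BCK,BCC} extend the theory to H\"older means of the utilities, with rates that are tight up to logarithmic factors. For the minimum, \cite{BCK} again relies on a convolution estimator, and it derives its $T^{2/3}$ lower bound from a general template for the revealing-action structure of \cite{CLS}. We know of no earlier upper bound of order exactly $T^{2/3}$ for this problem.

Our statistical tools are classical. The convex hull fit is the isotonic estimator of Ayer et al.\ \cite{ABERS} for what is now called current status data \cite{GW}. That the hull does not increase the uniform error is Marshall's lemma \cite{Mar} (see also \cite{DRW}). Replacing one marginal at a time is the usual hybrid argument, and \cref{l:two} is Le Cam's two-point method \cite{Tsy}. We prove what we need of all of these.

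\medskip\noindent\textbf{Formal problem definition.}
An \emph{instance} is an unknown law on $[0,1]^2$ from which the pairs $(S_t,B_t)$ are drawn i.i.d. It is \emph{independent} if it is a product law and \emph{deterministic} if it is a point mass. In round $t=1,\dots,T$ the learner chooses $P_t\in[0,1]$, using $T$, past feedback, and possibly its own randomness. It then observes $\I\{S_t\le P_t\}$ and $\I\{P_t\le B_t\}$. Its reward, which it does not observe, is $\fgft(P_t,S_t,B_t)$, where
\[
\fgft(p,s,b)\coloneqq\min\bigl\{(p-s)_+,(b-p)_+\bigr\},\qquad x_+\coloneqq\max\{x,0\}.
\]
As a function of $p$, this is a $1$-Lipschitz tent with values in $[0,\frac12]$, maximized at $(s+b)/2$. Put $f(p)\coloneqq\E[\fgft(p,S_1,B_1)]$ and $r(p)\coloneqq\max f-f(p)$. Since $P_t$ is independent of $(S_t,B_t)$, the regret against the best fixed price is
\[
R_T=\E\Bigl[\sum_{t=1}^T r(P_t)\Bigr].
\]
We write $\norm\cdot$ for the supremum norm on $[0,1]$.

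Each lower bound below is proved for the \emph{average} regret over a finite family of instances that depends only on $T$. By conditioning on the learner's randomness, we may and do assume in those proofs that the learner is deterministic.

\section{The stochastic case}

We start with correlated valuations. A learner that cannot tell two instances apart must pay for any disagreement between their optimal prices.

\begin{lemma}\label{l:two}
Suppose that two instances satisfy $r(p)+r'(p)\ge\Delta\ge0$ for all $p$. Let $Q,Q'$ be the laws of the feedback sequence of a deterministic learner on them, and let $\TV$ denote total variation distance. Then
\[
R_T+R'_T\ge\Delta T\bigl(1-\TV(Q,Q')\bigr).
\]
\end{lemma}
\begin{proof}
A feedback sequence $h$ determines all the prices $P_t(h)$. Hence
\[
R_T+R_T'=\sum_h\sum_{t=1}^T\bigl(Q(h)\,r(P_t(h))+Q'(h)\,r'(P_t(h))\bigr)\ge\Delta T\sum_h\min\{Q(h),Q'(h)\},
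\]
and the last sum equals $1-\TV(Q,Q')$.
\end{proof}

\begin{theorem}\label{t:linear}
For every learner and every $T$, some instance has $R_T\ge T/16$.
\end{theorem}
\begin{proof}
Take the uniform laws on $\{(0,1),(\frac12,\frac12)\}$ and on $\{(0,\frac12),(\frac12,1)\}$, with expected rewards $f$ and $f'$. Under both we have $S_t\le B_t$, so the traders never both refuse, and the law of the feedback at any price is determined by the marginals. The marginals agree, so $Q=Q'$. Now $f(\frac12)=\frac14$ and $f'(\frac14)=\frac18$. On the other hand $f+f'\le\frac14$: for $p\le\frac12$ we have $f(p)=\frac p2$ and $f'(p)\le\frac14-\frac p2$, and both functions are symmetric about $\frac12$. \Cref{l:two} applies with $\Delta=\frac18$.
\end{proof}

\begin{remark}
In \cite[Theorem 1]{BCCC} the words ``for all $T$'' follow the choice of the instance, but the proof there, like ours, chooses the instance after $T$. This is unavoidable. List the rationals of $[0,1]$ so that each appears infinitely often, and post the $k$-th entry for $k!$ rounds. This learner has $\liminf R_T/T=0$ on every instance.
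\end{remark}

We turn to independent valuations. For laws $\mu,\nu$ on $[0,1]$, let $f_{\mu,\nu}$ be the expected reward of the instance $\mu\otimes\nu$. If $X\sim\mu$ has distribution function $F$, its \emph{expected ramp} is the convex function
\[
\Phi_\mu(x)\coloneqq\E\bigl[(x-X)_+\bigr]=\int_{-\infty}^xF(u)\dif u .
\]
Markets with close expected ramps have close rewards at every price.

\begin{lemma}[The Ramp Lemma]\label{l:ramp}
For all laws $\mu,\nu,\mu',\nu'$ on $[0,1]$,
\[
\norm{f_{\mu,\nu}-f_{\mu',\nu'}}\le2\norm{\Phi_\mu-\Phi_{\mu'}}+2\norm{\Phi_\nu-\Phi_{\nu'}} .
\]
\end{lemma}
\begin{proof}
For real $a$ and $c\ge0$ we have $\min\{a_+,c\}=a_+-(a-c)_+=c+(-a)_+-(c-a)_+$. Let $(S,B)\sim\mu\otimes\nu$. Use the first form with $a=p-S$ and $c=(B-p)_+$, and the second with $a=B-p$ and $c=(p-S)_+$. By independence,
\begin{align*}
f_{\mu,\nu}(p)&=\Phi_\mu(p)-\E\bigl[\Phi_\mu\bigl(p-(B-p)_+\bigr)\bigr]\\
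&=\Phi_\mu(p)+\Phi_\nu(p)-\E\bigl[\Phi_\nu\bigl(p+(p-S)_+\bigr)\bigr].
\end{align*}
A difference of two expected ramps is constant on $(-\infty,0]$ and on $[1,\infty)$, so its norm bounds it on the whole line. By the first formula, replacing $\mu$ with $\mu'$ changes the reward by at most $2\norm{\Phi_\mu-\Phi_{\mu'}}$. By the second, then replacing $\nu$ with $\nu'$ changes it by at most $2\norm{\Phi_\nu-\Phi_{\nu'}}$.
\end{proof}

The slope of $\Phi_\mu$ at $x$ is $F(x)$, and posting the price $x$ to a seller returns a bit with exactly this mean. This suggests adding up the bits. Given $Z_1,\dots,Z_K\in\{0,1\}$, let $H$ be the polygonal function on $[0,1]$ with $H(0)=0$ and slope $Z_t$ on $(\frac{t-1}K,\frac tK)$. Let $C$ be the largest convex function below $H$, that is, its lower convex hull. Then $C(0)=0$, and the slopes of $C$ are nondecreasing and lie in $[0,1]$, being averages of consecutive bits. So the right derivative of $C$ agrees on $[0,1)$ with the distribution function of a unique law on $\{0,\frac1K,\dots,1\}$. We call this law $\Fit(Z)$. Its expected ramp on $[0,1]$ is $C$.

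\begin{lemma}[The Hull Lemma]\label{l:hull}
Let $\mu$ be a law on $[0,1]$ with distribution function $F$. If the bits $Z_t$ are independent and $F(\frac{t-1}K)\le\E[Z_t]\le F(\frac tK)$ for all $t$, then $\E\norm{\Phi_{\Fit(Z)}-\Phi_\mu}\le2/\sqrt K$.
\end{lemma}
\begin{proof}
Let $\delta\coloneqq\norm{H-\Phi_\mu}$. The function $\Phi_\mu-\delta$ is convex and lies below $H$, so
\[
\Phi_\mu-\delta\le C\le H\le\Phi_\mu+\delta .
\]
It remains to bound $\E[\delta]$. The functions $\E H$ and $\Phi_\mu$ vanish at $0$, and on the $t$-th cell their slopes differ by at most $F(\frac tK)-F(\frac{t-1}K)$. Summing over cells gives $\norm{\E H-\Phi_\mu}\le1/K$. Also $\norm{H-\E H}=\frac1K\max_{k\le K}|M_k|$, where $M_k\coloneqq\sum_{t\le k}(Z_t-\E[Z_t])$. Doob's inequality for martingales \cite[\S14.11]{Wil} says that $\E[\max_{k\le K}M_k^2]\le4\,\E[M_K^2]$, and here $\E[M_K^2]\le K/4$. Hence $\E[\delta]\le1/K+1/\sqrt K\le2/\sqrt K$.
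\end{proof}

\begin{algorithm}
Set $K\coloneqq\lceil T^{2/3}\rceil$\;
\For{$t=1,\dots,K$}{
Post $P_t\coloneqq t/K$ and record $Z^S_t\coloneqq\I\{S_t\le P_t\}$ and $Z^B_t\coloneqq1-\I\{P_t\le B_t\}$\;
}
Set $\hat\mu\coloneqq\Fit(Z^S)$ and $\hat\nu\coloneqq\Fit(Z^B)$\;
In all remaining rounds, post a maximizer $\hat p$ of $f_{\hat\mu,\hat\nu}$\;
\caption{Hull Pricing}\label{a:hull}
\end{algorithm}

\Cref{a:hull} runs in polynomial time: $f_{\hat\mu,\hat\nu}$ is linear between consecutive multiples of $\frac1{2K}$, so $\hat p$ is found by comparing $2K+1$ values.

\begin{theorem}\label{t:ub}
For every $T$ and every independent instance, \cref{a:hull} has $R_T\le17\,T^{2/3}$.
\end{theorem}
\begin{proof}
Let the instance be $\mu\otimes\nu$. The bits $Z^S_t$ and $Z^B_t$ have means $\Pb[S_t\le\frac tK]$ and $\Pb[B_t<\frac tK]$, so \cref{l:hull} applies to $(Z^S,\mu)$ and to $(Z^B,\nu)$. Since $\hat p$ maximizes $f_{\hat\mu,\hat\nu}$, \cref{l:ramp} gives
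\[
\E[r(\hat p)]\le2\,\E\norm{f_{\hat\mu,\hat\nu}-f_{\mu,\nu}}\le4\,\E\norm{\Phi_{\hat\mu}-\Phi_\mu}+4\,\E\norm{\Phi_{\hat\nu}-\Phi_\nu}\le\frac{16}{\sqrt K}.
\]
Each of the first $K$ rounds costs at most $\frac12$. Therefore $R_T\le K/2+16\,T/\sqrt K\le17\,T^{2/3}$.
\end{proof}

The remaining lower bounds use a buyer of valuation $1$. Write $\tau_s(p)\coloneqq\fgft(p,s,1)$, a tent of height $(1-s)/2$. For $0\le s\le s'\le\frac14$,
\begin{equation}\label{e:tents}
\tau_s(p)+\tau_{s'}(p)\le1-s'\qquad\text{for all }p\in[0,1].
\end{equation}
Indeed, the left side is at most $(1-p)+(p-s')$ if $p\ge s'$, and at most $p\le\frac14$ otherwise.

\begin{theorem}\label{t:lb}
For every learner and every $T$, some independent instance has $R_T\ge T^{2/3}/64$.
\end{theorem}
\begin{proof}
Let $0<\e\le\frac12$. In instance $\pm$, let $B_t=1$, and let $S_t$ be $0$ with probability $\frac{1\pm\e}2$ and $\frac14$ otherwise. Then $f_+(\frac12)=\frac{3+\e}8$ and $f_-(\frac58)=\frac38$, while $f_++f_-=\tau_0+\tau_{1/4}\le\frac34$ by \eqref{e:tents}. By \cref{l:two},
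\begin{equation}\label{e:pair}
R_T^++R_T^-\ge\frac{\e T}8\bigl(1-\TV(Q_+,Q_-)\bigr).
\end{equation}
Let $N$ count the prices below $\frac14$. Each of them has $r_+\ge\frac{3+\e}8-\frac{1+\e}8=\frac14$, so $\E_+[N]\le4R_T^+$. At such a price, the two feedback laws have Kullback--Leibler divergence $\e\ln\frac{1+\e}{1-\e}\le4\e^2$. At any other price both traders accept, and the divergence is $0$. The divergence of a sequence is the sum of its expected conditional divergences, and $2\TV^2\le\KL$ (the chain rule and Pinsker's inequality \cite[Chapters 14--15]{LS}). Thus
\[
2\TV(Q_+,Q_-)^2\le4\e^2\,\E_+[N]\le16\,\e^2R_T^+ .
\]
Take $\e=\frac12T^{-1/3}$. Either $R_T^+\ge T^{2/3}/8$, or $\TV(Q_+,Q_-)\le\frac12$ and \eqref{e:pair} applies. In both cases $R_T^++R_T^-\ge T^{2/3}/32$.
\end{proof}

\section{The deterministic case}

When the valuations are constant, each informative price reveals at most one bit and has a constant cost. A learner with small regret therefore has too few price sequences to serve all sellers.

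\begin{theorem}\label{t:detlb}
For every learner and every $T\ge16$, some deterministic instance has $R_T\ge\frac1{32}\log_2T$.
\end{theorem}
\begin{proof}
Let $b=1$, and let $s$ range over the $M+1$ multiples of $\frac1{4M}$ in $[0,\frac14]$, where $M\coloneqq\lfloor\sqrt T\rfloor$. Call $s$ \emph{cheap} if its regret is less than $L\coloneqq\frac1{16}\log_2T$.

A price $p\le\frac14$ costs at least $\frac{1-s}2-(\frac14-s)\ge\frac14$, so a cheap $s$ is offered fewer than $4L$ such prices. List the seller's answers to them, padded with zeros to length $\lfloor4L\rfloor$. All other answers of both traders are acceptances, so this string determines the whole price sequence. If cheap values $s<s'$ had the same string, then by \eqref{e:tents} their regrets would sum to at least
\[
T\Bigl(\frac{1-s}2+\frac{1-s'}2-(1-s')\Bigr)=\frac{T(s'-s)}2\ge\frac{\sqrt T}8\ge2L,
\]
a contradiction. So at most $2^{4L}=T^{1/4}\le\frac12\sqrt T<\frac12(M+1)$ values are cheap, and the average regret is at least $L/2$.
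\end{proof}

The matching upper bound is the double binary search of \cite{BCCC}.

\begin{theorem}\label{t:detub}
For every $T$, some learner has $R_T\le\lceil\log_2T\rceil+1$ on all deterministic instances.
\end{theorem}
\begin{proof}
Bisect for $\lceil\log_2T\rceil$ rounds on the seller's bit, and then for as many rounds on the buyer's bit, stopping early if the horizon ends. Each round costs at most $\frac12$. This locates $s$ and $b$, and hence the optimal price $(s+b)/2$, to within $1/T$. Post this estimate from then on. The reward is $1$-Lipschitz, so these rounds cost at most $1$ in total.
\end{proof}

\section{The full-feedback model}

Suppose now that $(S_t,B_t)$ is revealed after round $t$. As in \cite{BCCC}, let $P_1\coloneqq\frac12$ and let $P_{t+1}$ be the smallest maximizer of $\hat f_t(p)\coloneqq\frac1t\sum_{i\le t}\fgft(p,S_i,B_i)$. The analysis is short if one looks at slopes.

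\begin{theorem}\label{t:fullub}
This learner has $R_T\le\frac12+2\sqrt T$ on every instance and $R_T\le\frac12$ on deterministic ones.
\end{theorem}
\begin{proof}
We have $\fgft(p,s,b)=\int_0^pg(u,s,b)\dif u$, where $g(u,s,b)\coloneqq\I\{s<u<\frac{s+b}2\}-\I\{\frac{s+b}2<u<b\}$. Let $e_t(u)$ be the mean of $g(u,S_i,B_i)$ over $i\le t$, minus its expectation. Since $|g|\le1$, it has variance at most $1/t$. If $p^\star$ maximizes $f$, then
\[
r(P_{t+1})\le(\hat f_t-f)(P_{t+1})-(\hat f_t-f)(p^\star)\le\int_0^1|e_t(u)|\dif u .
\]
The right side has expectation at most $1/\sqrt t$, and it vanishes on deterministic instances. Sum over $t$, and add $\frac12$ for the first round.
\end{proof}

\begin{theorem}\label{t:fulllb}
For every full-feedback learner and every $T$, some independent instance has $R_T\ge\sqrt T/128$.
\end{theorem}
\begin{proof}
Use the instances of \cref{t:lb} with $\e=1/(4\sqrt T)$. The feedback still takes finitely many values, so \eqref{e:pair} holds. Now $2\TV(Q_+,Q_-)^2\le4\e^2T=\frac14$, and hence $R_T^++R_T^-\ge\e T/16=\sqrt T/64$.
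\end{proof}

\section{Limitations and conclusions}

\Cref{t:linear,t:ub,t:lb,t:detlb,t:detub} prove the characterization of \cite{BCCC} under the same assumptions, and they place the minimax regret for independent valuations between $T^{2/3}/64$ and $17\,T^{2/3}$. We have not optimized the constants. We remove the logarithm for Hull Pricing only, and do not decide whether the algorithm of \cite{BCCC} needs it. The Ramp Lemma uses the piecewise linear shape of the minimum, and we make no claim about the other H\"older means studied in \cite{BCK,BCC}.

\appendix

\section{The bound for Convolution Pricing}\label{s:appendix}

Nothing above depends on this appendix. Theorem~2 of \cite{BCCC} is stated for a particular algorithm, and we show here that it holds as stated. The idea is theirs, but a count of integers replaces the Convolution Lemma and the comparison of sums with integrals.

Convolution Pricing posts $q_t\coloneqq t/K$ for $t=1,\dots,K$ and records $V_t\coloneqq\I\{S_t\le q_t\}$ and $W_t\coloneqq\I\{q_t\le B_t\}$. Bits with any other index are $0$. It then commits to $q_I$, where $I\in\{1,\dots,K\}$ maximizes $A_i\coloneqq\frac1K\sum_{k=0}^{K-1}V_{i-k}W_{i+k}$.

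\begin{proposition}
On every independent instance, Convolution Pricing has
\[
R_T\le\frac K2+T\Bigl(\frac2K+\sqrt{\frac{\ln K}{2K}}\Bigr).
\]
For $K=\lfloor T^{2/3}\rfloor$ this is $\widetilde O(T^{2/3})$.
\end{proposition}
\begin{proof}
Let $a_i\coloneqq\E[A_i]$ and $m\coloneqq K\min\{q_i-S_1,B_1-q_i\}\le i$. By independence, $Ka_i$ is the expected number of integers $k$ with $0\le k<i$ and $k\le m$. This number lies between $m_+$ and $m_++1$, so $f(q_i)\le a_i\le f(q_i)+1/K$.

The summands of $A_i$ use disjoint rounds, so $A_i$ is a mean of $K$ independent bits. For any $K$ such means, Hoeffding's lemma gives $\E[\max_i(A_i-a_i)]\le\eta\coloneqq\sqrt{(\ln K)/(2K)}$ \cite[Lemma~2.2 and \S2.5]{BLM}. As $f$ is $1$-Lipschitz,
\[
\E[f(q_I)]\ge\E[A_I]-\eta-\frac1K\ge\max_ia_i-\eta-\frac1K\ge\max f-\eta-\frac2K .
\]
The first $K$ rounds cost at most $K/2$.
\end{proof}

\end{document}
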